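\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Bs}{\mathbf B}
\newcommand{\mc}{\mathcal}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\lfloor #1\rfloor}
\newcommand{\rdup}[1]{\lceil #1\rceil}
\newcommand{\head}[1]{\medskip\noindent{\textbf{\sffamily #1}}}
\newcommand{\step}[1]{\medskip\emph{Step~#1}.}

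\title{Sharp bounds on irrationality of degenerations of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to Z$ be a klt Fano fibration of dimension $d$ over a smooth curve, and let $F$ be the reduction of an irreducible fibre such that $(X,tF)$ is lc. With no further hypothesis on the general fibre, we prove that the degree of irrationality of $F$ is at most $(d+1)^{d^4}/t$. The order of growth $1/t$ is optimal, and the bound extends to log Calabi-Yau fibrations with rationally connected fibres. We also determine exactly when the Hodge numbers $h^{q,0}$ of a resolution of $F$ are bounded in terms of $d$ and $t$: this happens if and only if $t$ exceeds every log canonical threshold less than one in dimension $d-2$. These results extend theorems of Birkar--Loginov and Birkar--Qu.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
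\tableofcontents

\section{\bf Introduction}

The ground field is $\C$.

\head{Irrationality of central fibres.}
A limit of Fano varieties can be very far from rational. For instance, $\PP^{d-1}$ specialises to a cone over a hypersurface of any degree. The aim of this paper is to measure this in terms of the singularities of the limit. By a \emph{degeneration $(X/Z,F)$ of dimension $d$} we mean a contraction $X\to Z$ from a klt variety of dimension $d$ onto a smooth curve, with $-K_X$ ample over $Z$, together with the reduction $F$ of an irreducible closed fibre. The case $d=3$ was treated by Birkar and Loginov.

\begin{thm}[{\cite[Theorem~1.1]{BL}}]\label{t-BL}
Let $(X/Z,F)$ be a degeneration of dimension $3$ with $(X,tF)$ lc, where $t>0$. Then $F$ is birationally ruled over a curve $C$ whose gonality is bounded in terms of $t$. The genus of $C$ is bounded in terms of $t$ when $t>\frac12$, and is at most $1$ when $t=1$.
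\end{thm}

They asked whether, in any dimension, $F$ has a fibration with rationally connected fibres over a variety of bounded degree of irrationality \cite[Question~1.4]{BL}. Here the \emph{degree of irrationality} $\irr(F)$ is the least degree of a generically finite map $F\bir\PP^{\dim F}$. Birkar and Qu answered the question when the general fibre of $X\to Z$ is bounded.

\begin{thm}[{\cite[Theorem~1.3]{BQ}}]\label{t-BQ}
Let $\epsilon,t>0$, and let $(X/Z,F)$ be a degeneration of dimension $d$ with $(X,tF)$ lc. If $X$ is $\epsilon$-lc over the generic point of $Z$, then $F$ has a dominant rational map with irreducible rational general fibres onto a member of a bounded family depending only on $d,\epsilon,t$.
\end{thm}

The resulting bound on $\irr(F)$ depends on $\epsilon$ and is not explicit. Our first result removes $\epsilon$ and gives an explicit bound with the correct dependence on $t$.

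\begin{thm}\label{t-irr}
Let $0<t\le 1$, and let $(X/Z,F)$ be a degeneration of dimension $d$ with $(X,tF)$ lc. Then
\[ \irr(F)\le \frac{(d+1)^{d^4}}{t}. \]
Conversely, for all $d\ge 3$ and $0<t\le 1$ there is such a degeneration for which $\irr(C)>d/t-d+1\ge 1/t$ whenever $F\bir C$ is dominant with rationally connected general fibres, in particular for $C=F$.
\end{thm}

The upper bound needs neither the Fano condition nor irreducibility of the fibre. Put
\[ c(n)=(n+2)^{n(n+1)^3}. \]

\begin{thm}\label{t-lcy}
Let $(X,B)$ be an lc pair and $X\to Z$ a contraction with $K_X+B\sim_\Q 0/Z$, whose general fibres are rationally connected of dimension $n$. Let $F$ be a prime divisor over $X$ with log discrepancy $a(F,X,B)\le 1-t$, where $t>0$. Let $\C(w)$ be the residue field of the restriction $w$ of $\ord_F$ to $\C(Z)$. Then $\C(F)$ has degree at most $c(n)/t$ over a purely transcendental extension of $\C(w)$.

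In particular, $\irr(F)\le c(n)/t$ if $Z$ is a point, or if $Z$ is a curve and $F$ is vertical.
\end{thm}

When the image of $F$ in $Z$ has codimension at most one, $\C(w)$ is the function field of that image. The theorem then also bounds the Stein degree of $F$ over its image, an invariant studied in \cite{BQ2}.

\head{The threshold for bounded Hodge numbers.}
We next find the number which replaces $\frac12$ in Theorem~\ref{t-BL}. Let $\ell_m$ be the largest number less than $1$ which is the lc threshold of an effective $\Q$-Cartier integral divisor on a klt variety of dimension $m$. It exists by \cite[Theorem~1.1]{HMX} and is non-decreasing in $m$. One has $\ell_1=\frac12$, $\ell_2=\frac56$ and $\ell_3=\frac{41}{42}$; see \cite{Kol94}.

\begin{thm}\label{t-hodge}
Fix $d\ge 3$ and $0<t\le1$. For a degeneration $(X/Z,F)$ of dimension $d$ with $(X,tF)$ lc, let $\widetilde F$ be a resolution of $F$, and let $C$ be a smooth projective base of its maximal rationally connected fibration.
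\begin{itemize}
\item[\emph{(i)}] If $t>\ell_{d-2}$, then either $C$ is birational to a projective terminal variety with $K\sim_\Q0$ (possibly a point), or $C$ is dominated by a member of a bounded family depending only on $d,t$. If $t=1$, the first alternative holds.
\item[\emph{(ii)}] The numbers $h^0(\widetilde F,\Omega^q)$ are all bounded in terms of $d$ and $t$ if and only if $t>\ell_{d-2}$.
\end{itemize}
\end{thm}

Thus the critical value is $\frac56$ for fourfolds and $\frac{41}{42}$ for fivefolds. By (ii), the bounded base in Theorem~\ref{t-BQ} cannot be made independent of $\epsilon$ when $t\le\ell_{d-2}$.

\head{Towers of fields and sketch of the proofs.}
Theorem~\ref{t-lcy} is proved without boundedness of Fano varieties, complements or toroidalisation. We pass from $\C(Z)$ to $\C(X)$ by finite extensions and by adjoining one variable at a time, and we follow $\ord_F$ along this tower. The number $a(F,X,B)$ splits into non-negative contributions $\theta_j$ from the steps. Using positivity of direct images, we show that the $j$-th step multiplies the irrationality of the residue field by at most $\delta_j/(1-\theta_j)$, where $\delta_j$ is the dimension of a space of adjoint sections. Since $\prod(1-\theta_j)\ge 1-\sum\theta_j\ge t$, the factor $1/t$ occurs only once.

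To find a tower with explicitly bounded $\delta_j$, we use the successive minima of $-K_X$ introduced by Ambro and Ito \cite{AI}. A large gap between two minima produces a fibration, an idea going back to \cite{EKL,HK,Nak}. We show that the canonical bundle formula applies to this fibration, so that induction is possible. Induction through Mori fibre spaces and generalised pairs is also used in \cite{BQ2}.

For Theorem~\ref{t-hodge} we take a bounded complement, as in \cite{BQ}. If it has no horizontal lc place, Theorem~\ref{t-BQ} applies. If it has infinitely many, we show that $F$ is birationally log Calabi-Yau. In the remaining case we either change the model so that Theorem~\ref{t-BQ} applies, or restrict to a horizontal lc place. There the relevant non-lc points are isolated and have bounded plt blow-ups, as in Prokhorov's work on thresholds \cite{Pro}.

\head{Remaining questions.}
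We do not claim that $c(n)$ is optimal. If $F$ maps into codimension at least two on $Z$, Theorem~\ref{t-lcy} says nothing about $\C(w)$ itself. In Theorem~\ref{t-hodge}(i) we do not prove that $C$ is birationally bounded.

\section{\bf Preliminaries}

\subsection{Conventions}
We follow \cite{BCHM,Kol13} for pairs and the minimal model program, and \cite{BZ} for generalised pairs. All coefficients are rational, and $a(E,X,B)$ denotes the log discrepancy. A \emph{stratum} of a dlt pair is an lc centre. The normalisation of $V$ is $V^\nu$. We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor. For a variety over a function field, the minimal model program and adjunction are applied after spreading out.

If $X$ is of Fano type over $Z$, we can run an MMP over $Z$ on any $\Q$-Cartier divisor, and nef divisors are semiample over $Z$ \cite{BCHM}. If moreover $(X,B)$ is lc with $K_X+B\sim_\Q0/Z$, its $\Q$-factorial dlt models are of Fano type over $Z$ \cite[\S2.13]{Bir}.

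\subsection{Valuations}
Let $k\subset K$ be finitely generated extensions of $\C$. A \emph{valuation} of $K$ is either trivial or of the form $c\ord_E$, with $c\in\Q_{>0}$ and $E$ a prime divisor on a normal model. It is \emph{integral} if its values lie in $\Z$. Its restriction to $k$ is again a valuation in this sense. We write $\C(v)$ for the residue field of $v$, and $\Val(K/k)$ for the set of non-trivial valuations which are trivial on $k$.

Log discrepancies extend to valuations by homogeneity, with value $0$ at the trivial one. We write $A_X=a(\,\cdot\,,X,0)$. Let $a$ be the log discrepancy function of a (generalised) sub-pair with function field $K$, with $a\ge0$ on $\Val(K/k)$. For a valuation $w$ of $k$, put
\[ a_k(w)=\inf\{a(v)\mid v|_k=w\}. \]
If $w=\ord_E$, this is the lc threshold of the pullback of $E$ over the generic point of $E$. So the infimum is attained, and is computed on a log resolution.

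We write $\irr(K/k)$ for the least degree of $K$ over a purely transcendental extension of $k$. For $k\subset k'\subset K$ we have
\begin{equation}\label{e-mult}
\irr(K/k)\le\irr(K/k')\irr(k'/k).
\end{equation}

\subsection{Towers}
For $x\in K$ define the $k$-vector space
\[ H_a(k;x)=\{\phi\in K\mid v(\phi)+a(v)>\min\{0,v(x)\}\text{ for all }v\in\Val(K/k)\}, \]
and put $H_a(k)=H_a(k;1)$. These spaces increase with $a$. When $a=A_X$ we write $H_X$.

A \emph{tower} is a chain $k=K_0\subset\dots\subset K_s=K$ in which each step is either finite or of the form $K_j=K_{j-1}(x_j)$ with a chosen transcendental $x_j$. Put $\delta_j=[K_j:K_{j-1}]$ in the first case and $\delta_j=\dim_{K_{j-1}}H_X(K_{j-1};x_j)$ in the second, where $X$ is a given klt projective model of $K$ over $k$. The \emph{weight} of the tower with respect to $X$ is $\prod\delta_j$.

\subsection{Adjunction}
Besides divisorial adjunction and its inversion \cite[Chapter~4]{Kol13}, we use the following results.
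\begin{itemize}
\item[(A1)] \cite[Theorem~0.2]{Amb}. Let $g\colon Y\to P$ be a contraction of smooth projective varieties and $(Y,B_Y)$ a log smooth sub-klt sub-pair with $K_Y+B_Y\sim_\Q g^*N$. Assume that $g_*\mc O_Y(\rdup{-B_Y})$ has rank one. On sufficiently high models, $N\sim_\Q K_P+B_P+M_P$, where $M_P$ is nef and $(P,B_P)$ has log discrepancy function $a_{\C(P)}$.
\item[(A2)] \cite[Theorem~2.20]{FS}. Let $(X,B+M)$ be generalised lc and $X\to P$ a contraction with $K_X+B+M\sim_\Q0/P$. Then $K_X+B+M$ is $\Q$-linearly the pullback of $K_P+B_P+M_P$ for a generalised lc pair with log discrepancy function $a_{\C(P)}$.
\item[(A3)] \cite{Kaw}, \cite[Theorem~1.2]{FH}. Let $X$ be normal and projective, $D\ge0$, and $V$ an lc centre of $(X,D)$; the pair need only be lc at the generic point of $V$. Then $K_{V^\nu}\preceq(K_X+D+A)|_{V^\nu}$ for every ample $\Q$-divisor $A$.
\end{itemize}

\subsection{Successive minima}
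Let $L$ be an ample $\Q$-divisor on a projective variety $X$ of dimension $n$, and let $x$ be a very general point. For $\tau\ge0$ let $\Bs_\tau(x)$ be the intersection of the supports of all $0\le D\sim_\Q L$ with $\mult_xD>\tau$. It is the base locus of a single linear system of multiples of such divisors. By \cite[\S\S2--3]{AI}, there are numbers $\epsilon_1\ge\dots\ge\epsilon_n>\epsilon_{n+1}=0$, independent of $x$, with the following properties.
\begin{itemize}
\item[(M1)] $\Bs_\tau(x)$ has codimension $i$ at $x$ when $\epsilon_{i+1}\le\tau<\epsilon_i$.
\item[(M2)] $\epsilon_n$ is the Seshadri constant of $L$ at $x$, and $L^n\le n!\,\epsilon_1\cdots\epsilon_n$.
\item[(M3)] If $V$ is a component of $\Bs_\tau(x)$ through $x$, then $\mult_VD\ge\mult_xD-\tau$ for every $0\le D\sim_\Q L$.
\end{itemize}
The last property is a form of the differentiation lemma of \cite{EKL}.

Write $\deg W=L^{\dim W}\cdot W$. Suppose that $V\subset W$ are subvarieties meeting the smooth locus of $X$, that $V$ has codimension $r$ in $W$, and that $V$ is a component of $W\cap D_1\cap\dots\cap D_r$ with $0\le D_i\sim_\Q L$. B\'ezout's inequality gives
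\begin{equation}\label{e-bezout}
\deg W\ge\deg V\cdot\prod\mult_VD_i.
\end{equation}

\section{\bf Residue fields and direct images}

In this section $Y$ is a smooth projective variety with function field $K$, and $B_Y$ is a $\Q$-divisor with simple normal crossing support, not necessarily effective, such that $K_Y+B_Y\sim_\Q0$. Its log discrepancy function is $a$. We freely replace $(Y,B_Y)$ by higher crepant models. For a closed positive $(1,1)$-current $T$ and $u=c\ord_E$, we write $u(T)$ for $c$ times the generic Lelong number along $E$ of the pullback of $T$.

The next lemma is a substitute for the canonical bundle formula when the rank condition in (A1) fails.

\begin{lem}\label{l-currents}
Let $g\colon Y\to\Sigma$ be a surjective morphism onto a smooth projective variety, and assume that the horizontal coefficients of $B_Y$ are less than $1$. Let $R$ be the divisor of the rational section $1$ of $g_*\mc O_Y(-\rddown{B_Y})$, and put $\mc E=g_*\mc O_Y(-\rddown{B_Y})\otimes\omega_\Sigma^{-1}$. Then there are closed positive $(1,1)$-currents $T_1,T_2$ on $\Sigma$, with $T_1$ the curvature of a singular metric on $\det\mc E$, such that
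\[ a_{\C(\Sigma)}(u)=A_\Sigma(u)+u(R)-u(T_1)+u(T_2) \]
for every valuation $u$ of $\C(\Sigma)$.
\end{lem}

\begin{proof}
Choose a rational $m$-canonical form $\omega$ with divisor $-mB_Y$. Put $\mc L=\omega_Y^{-1}(-\rddown{B_Y})$, so that $\mc E=g_*(\omega_{Y/\Sigma}\otimes\mc L)$. Give $\mc L$ the singular metric for which a local section $\phi$ of $\omega_Y\otimes\mc L=\mc O_Y(-\rddown{B_Y})$ has squared norm $|\phi|^2|\omega|^{2/m}$. Its curvature is the fractional part of $B_Y$, so it is semipositive with trivial multiplier ideal.

By \cite{PT} and \cite[Theorem~21.1]{HPS}, the fibrewise $L^2$ metric on $\mc E$ extends to a singular hermitian metric with semipositive curvature. This does not require $g$ to have connected fibres. Let $\mc N\subset\mc E$ be the saturated rank one subsheaf determined by the section $1$. Semipositivity passes to quotients and to determinants \cite{Rau}. Hence $\det\mc E$ and $\det(\mc E/\mc N)$ carry metrics with plurisubharmonic local weights $\psi_1$ and $\psi_2$. Let $T_1,T_2$ be their curvature currents. The isomorphism $\det\mc E\cong\mc N\otimes\det(\mc E/\mc N)$, valid in codimension one, is an isometry. So in local coordinates
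\[ g_*|\omega|^{2/m}=|r|^2e^{-2\psi_1+2\psi_2}\,dV \]
almost everywhere, where $r$ is an equation of $R$.

Let $u=\ord_E$, where $E=\{z=0\}$ locally on a smooth model of $\Sigma$. Near a very general point of $E$, Siu's decomposition gives $\psi_i=u(T_i)\log|z|+\psi_i'$, where $\psi_i'$ is plurisubharmonic with Lelong number zero at that point. By Skoda's lemma, every real power of $e^{\psi_i'}$ is integrable near the point. H\"older's inequality shows that the supremum of the $c$ for which $|z|^{-2c}g_*|\omega|^{2/m}$ is integrable near the point is $A_\Sigma(u)+u(R)-u(T_1)+u(T_2)$. On the other hand, Fubini's theorem on a log resolution shows that this supremum is $a_{\C(\Sigma)}(u)$.
\end{proof}

\begin{prop}\label{p-step}
Let $k\subset k(x)\subset K$ with $x$ transcendental over $k$, and assume that $a>0$ on $\Val(K/k)$. Put $\delta=\dim_kH_a(k;x)$. Let $u$ be an integral valuation of $k(x)$, let $w=u|_k$, and assume that $\theta=a_{k(x)}(u)-a_k(w)<1$. Then
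\[ \irr(\C(u)/\C(w))\le\frac{\delta}{1-\theta}. \]
\end{prop}

\begin{proof}
Note that $\theta\ge0$ and $\delta\ge2$. We may assume that $u$ is non-trivial. Let $N$ be the degree of the algebraic closure of $\C(w)$ in $\C(u)$. We will see that $\C(u)$ is purely transcendental over this closure, so that $\irr(\C(u)/\C(w))\le N$. It then suffices to prove $\theta\ge1-\delta/N$ when $N>\delta$.

\step{1}
Let $P$ be a smooth projective model of $k$ on which $w$, if non-trivial, is given by a divisor. We may assume that $Y$ maps to $\Sigma=P\times\PP^1$, with $x$ the coordinate on $\PP^1$. Apply Lemma~\ref{l-currents}. Over the generic point of $P$ we have $\rddown{B_Y}\le0$, so the part of $R$ which is horizontal over $P$ is effective.

Let $G$ be the polar divisor of $x$ on $Y$. On the generic fibres over $P$,
\[ \deg\mc E_k=\chi(\PP^1_k,\mc E_k(-1))\le h^0(\PP^1_k,\mc E_k(-1))=h^0(Y_k,G-\rddown{B_Y})\le\delta. \]
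The last inequality holds because $(Y,B_Y-\rddown{B_Y})$ is klt, so these sections lie in $H_a(k;x)$.

For a fixed sufficiently ample $A$, the sheaves $(\det\mc E)^j\otimes\mc O(A)\otimes\mc J(jT_1)$ are globally generated for all $j\ge 1$. Also $u'(\mc J(jT_1))/j\to u'(T_1)$ for every valuation $u'$; see \cite{Dem,BFJ}. Take general members and divide by $j$. This approximates the values of $T_1$ at any finite set of valuations by those of effective $\Q$-divisors $D$ whose degree on $\PP^1_k$ satisfies $\deg D\le\delta+o(1)$.

\step{2}
Suppose that $w$ is trivial. Then $u$ is a positive integer multiple of $\ord_E$ for a closed point $E\in\PP^1_k$ of degree $N$. For $D$ as above, $N\ord_E(D)\le\deg D$. Hence $\ord_E(T_1)\le\delta/N$, and Lemma~\ref{l-currents} gives $\theta\ge a_{k(x)}(\ord_E)\ge1-\delta/N$.

\step{3}
Suppose that $w$ is non-trivial, and let $\Sigma_0$ be the projective line over its valuation ring. If $u$ is given by the special fibre, then $\C(u)=\C(w)(x)$. Otherwise, blow up the successive centres $p_i\in\Sigma_i$ of $u$ until $u$ is given by a curve. If $p_l$ is the last centre, then $\C(u)$ is a rational function field over the residue field of $p_l$. Thus $p_l$ has degree $N$ over $\C(w)$.

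Assume that $N>\delta$, and let $i$ be the first index such that $p_i$ has degree $N$. Let $\Gamma\subset\Sigma_i$ be the last exceptional curve, or the special fibre if $i=0$. It is a projective line over the residue field of $p_{i-1}$, or over $\C(w)$ if $i=0$. The other components of the special fibre are regular, so they meet $\Gamma$ in rational points. By the choice of $i$, the point $p_i\in\Gamma$ is not rational. Hence $\Gamma$ is the only component through $p_i$.

Put $u'=u(\Gamma)\ord_\Gamma$. It follows that $u'|_k=w$ and
\[ \alpha:=A_\Sigma(u)-A_\Sigma(u')=a(u,\Sigma_i,\Gamma). \]
This is a positive integer, as $u$ is integral and centred at $p_i$. We have $u(T_2)\ge u'(T_2)$. We also have $u(R)\ge u'(R)$, since the vertical part of $R$ is pulled back from $P$.

Take $D$ as in Step~1 for the valuations $u,u'$. Let $D_i$ be the birational transform of its horizontal part, and let $\lambda$ be the coefficient of $p_i$ in $D_i|_\Gamma$. Intersecting with the special fibre gives $N\lambda\le\deg D$. If $\lambda>0$, then $(\Sigma_i,\Gamma+\lambda^{-1}D_i)$ is lc at $p_i$ by inversion of adjunction. So in all cases
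\[ u(D)-u'(D)=u(D_i)\le\lambda\alpha\le\alpha\deg D/N. \]
In the limit, $u(T_1)-u'(T_1)\le\alpha\delta/N$. By Lemma~\ref{l-currents},
\[ \theta\ge a_{k(x)}(u)-a_{k(x)}(u')\ge\alpha(1-\delta/N)\ge1-\delta/N. \qedhere \]
\end{proof}

\section{\bf Towers of bounded weight}

We first show that subadjunction leaves room for rounding up.

\begin{lem}\label{l-round}
In the situation of \emph{(A3)}, let $L$ be an ample $\Q$-Cartier integral divisor. Assume that $\dim V>0$ and that $V$ is not contained in $\Supp L$ or in the singular locus of $X$. Put $L_V=L|_{V^\nu}$. Then for every integer $m$ and every rational $\eta>0$,
\[ K_{V^\nu}+\rdup{mL_V}\preceq(K_X+D)|_{V^\nu}+(m+\eta)L_V. \]
\end{lem}

\begin{proof}
For a prime divisor $\Gamma$ on $V^\nu$, let $r_\Gamma$ be the denominator of its coefficient in $L_V$. Put $\Theta=\sum(1-1/r_\Gamma)\Gamma$, so that $\rdup{mL_V}\le mL_V+\Theta$.

Choose $l$ with $lL$ very ample, and a general $H=lL+\dv\phi$ in $|lL|$. Let $\rho\colon X'\to X$ be the normalised cover given by $\phi^{1/l}$. Since $L$ is integral, $K_{X'}=\rho^*(K_X+(1-\frac1l)H)$. The cover is \'etale over the generic point of $V$. So a component of $\rho^{-1}(V)$ dominating $V$ is an lc centre of $(X',\rho^*D)$. Its normalisation $V'$ is obtained from $V^\nu$ by adjoining $(\phi|_V)^{1/l}$. The ramification index is $l$ along $H|_{V^\nu}$ and $r_\Gamma$ along every other $\Gamma$. Thus $K_{V'}$ is the pullback of $K_{V^\nu}+\Theta+(1-\frac1l)H|_{V^\nu}$. Apply (A3) on $X'$ with $A=\eta\rho^*L$, and push forward to $V^\nu$. This gives $K_{V^\nu}+\Theta\preceq(K_X+D+\eta L)|_{V^\nu}$.
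\end{proof}

In the rest of this section $k$ is a finitely generated extension of $\C$, and varieties over $k$ are geometrically integral.

\begin{prop}\label{p-gap}
Let $X$ be a klt Fano variety of dimension $n\ge1$ over $k$, with function field $K$. There is a field $k\subset k'\subset K$, over which $K$ has transcendence degree $e\ge1$, such that
\begin{itemize}
\item[\emph{(1)}] $H_X(k')=k'$, and
\item[\emph{(2)}] there is a tower from $k'$ to $K$ whose steps have total weight at most $(n+2)^{e(n+1)^3}$ with respect to $X$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega\cong\C$ be an algebraically closed field of uncountable transcendence degree over $K$. The points of $X(\Omega)$ over the generic point of $X$ are conjugate under $\operatorname{Aut}(\Omega/k)$, and they include very general points of $X_\Omega$. So (M1)--(M3) hold at each of them for $L=-K_X$.

Put $\Lambda=4n\cdot n!$. Let $p$ be the largest index in $\{1,\dots,n-1\}$ with $\epsilon_p>\Lambda\epsilon_{p+1}$, or $p=0$ if there is none. Put $e=n-p$ and $\tau=\epsilon_{p+1}$.

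\step{1}
We construct $k'$ and a subvariety $V\subset X_{k'}$ with function field $K$. If $p=0$, take $k'=k$ and $V=X$, and let $x$ be any point over the generic point of $X$.

Assume $p>0$. Take $x_0\in X(\Omega)$ over the generic point, and a component $V$ of $\Bs_\tau(x_0)$ through $x_0$ of dimension $e$. By (M1), $V$ is also a component of $\Bs_{2\tau}(x_0)$. Let $x\in V$ be generic over the algebraic closure of $k(x_0)$. Since $x_0\in V$, the point $x$ also lies over the generic point of $X$, and we identify $K$ with $k(x)$.

By (M3), a divisor $0\le D\sim_\Q L$ with multiplicity greater than $2\tau$ at $x_0$ has multiplicity greater than $\tau$ at $x$. So $\Bs_\tau(x)\subset\Bs_{2\tau}(x_0)$. Near $x$ the second set equals $V$, and the first has dimension $e$. Hence $V$ is the only component of $\Bs_\tau(x)$ through $x$, and it is therefore defined over $K$. Let $k'\subset K$ be its smallest field of definition containing $k$. As $x$ is generic in $V$ over $k'$, we have $k'(V)=K$.

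\step{2}
We claim that
\begin{equation}\label{e-deg}
\deg V\le2\,n!\prod_{i>p}\epsilon_i,\qquad \deg W\ge\prod_{i>p+1}\epsilon_i
\end{equation}
for every subvariety $W\subset X_\Omega$ of dimension $e-1$ through $x$.

By (M1), we can choose successively $0\le D_i\sim_\Q L$ for $i=1,\dots,p$, with $\mult_xD_i>\epsilon_i-\eta$ for a given small $\eta$, whose intersection has codimension $p$ at $x$. Then $V$ is a component of the intersection. Let $\eta\to0$. By (M3) and \eqref{e-bezout},
\[ L^n\ge\deg V\prod_{i\le p}(\epsilon_i-\tau)\ge\tfrac12\deg V\prod_{i\le p}\epsilon_i. \]
The first inequality in \eqref{e-deg} now follows from (M2). For the second, cut $W$ down to the point $x$ in the same way, using $i=p+2,\dots,n$.

\step{3}
There is a rational number $0\le\gamma<1/(2\,n!\,\tau)$ such that
\begin{equation}\label{e-adj}
K_{V^\nu}+\rdup{mL_V}\preceq(m-1+\gamma)L_V\qquad\text{for all }m\in\Z.
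\end{equation}
If $p=0$, take $\gamma=0$. Otherwise choose $\tau'<\epsilon_p$ with $\tau'-\tau>\epsilon_p/2$, and a linear system in some $|qL|$ whose members have multiplicity greater than $q\tau'$ at $x$ and whose base locus is $\Bs_{\tau'}(x)$. Then $V$ is a component of the base locus. By (M3), the members have multiplicity greater than $q\epsilon_p/2$ along $V$. So the lc threshold of the base ideal at the generic point of $V$ is at most $2p/(q\epsilon_p)$. A combination of general members gives $0\le D\sim_\Q\gamma_0L$ having $V$ as an lc centre, with $\gamma_0\le2p/\epsilon_p<1/(2\,n!\,\tau)$. Apply Lemma~\ref{l-round}, taking $\gamma$ slightly larger than $\gamma_0$.

\step{4}
Let $\Phi\to V^\nu$ be a resolution over $k'$ on which the pullback $L_\Phi$ of $L$ has simple normal crossing support. Define $K_\Phi$ by dividing the rational form defining $K_X$ by a top form of $k'/k$. The coefficient of a prime divisor $E$ in $K_\Phi+L_\Phi$ is then $A_X(\ord_E)-1$. Hence
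\[ K_\Phi+\rdup{L_\Phi}\ge0,\qquad H_X(k')\subset H^0(\Phi,K_\Phi+\rdup{L_\Phi}). \]
Suppose that $\phi\in H_X(k')\setminus k'$. Let $W$ be a component through $x$ of the zero divisor of $\phi-\phi(x)$ on $V_\Omega$. By \eqref{e-adj} with $m=1$, we get $\deg W\le\gamma\deg V$. This contradicts \eqref{e-deg}, which proves (1).

\step{5}
Put $m=\rddown{(e+1)/\epsilon_n}+1$ and $\beta=m-1+\gamma$, so that $\gamma\le\beta\le(e+2)/\epsilon_n$. The Seshadri constant of $mL_\Phi$ at $x$ exceeds $e+1$. By Kawamata--Viehweg vanishing on the blow-up of $x$, the system $|K_\Phi+\rdup{mL_\Phi}|$ separates $1$-jets at $x$. So there are ratios $y_1,\dots,y_e\in K$ of its sections which are algebraically independent over $k'$.

Replace $\Phi$ so that each $y_i$ is a morphism to $\PP^1$, with polar divisor $G_i$. Put
\[ N=K_\Phi+\rdup{L_\Phi}+G_1+\dots+G_e. \]
By \eqref{e-adj}, the pushforward of $N$ to $V^\nu$ is $\preceq(e+1)\beta L_V$. Since $\epsilon_i\le\Lambda^{n-i}\epsilon_n$ for $i>p$, inequality \eqref{e-deg} gives
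\[ \operatorname{vol}(N)\le((e+1)\beta)^e\deg V\le h:=2\,n!\,(n+2)^{2e}\Lambda^{e(e-1)/2}. \]
The functions $1,y_1,\dots,y_e$ are sections of $N$. Thus $[K:k'(y_1,\dots,y_e)]\le h$. The image of $|N|$ is a non-degenerate variety of dimension $e$ and degree at most $h$, so $h^0(N)\le h+e\le2h$.

The space $H_X(k'(y_1,\dots,y_{i-1});y_i)$ consists of sections of $K_\Phi+\rdup{L_\Phi}+G_i$ on the generic fibre of $(y_1,\dots,y_{i-1})$. We can compute the dimension of the latter space on a general fibre. Restrict successively to general fibres of $y_1,\dots,y_{i-1}$. At each stage Kawamata--Viehweg vanishing applies, and shows that these sections lift to sections of $K_\Phi+\rdup{L_\Phi}+G_1+\dots+G_i$. So the dimension is at most $h^0(N)\le2h$.

The tower $k'\subset k'(y_1)\subset\dots\subset k'(y_1,\dots,y_e)\subset K$ therefore has weight at most $(2h)^{e+1}$. Finally, $4\,n!\le\Lambda\le(n+2)^{n+1}$, so
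\[ \log_{n+2}(2h)\le2e+(n+1)\Big(1+\frac{e(e-1)}2\Big)\le e(n+1)^2. \]
This proves (2).
\end{proof}

\begin{thm}\label{t-tower}
Let $X$ be a klt projective variety of dimension $n$ over $k$ which is geometrically rationally connected. Then there is a tower from $k$ to $K=k(X)$ of weight at most $c(n)$ with respect to $X$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Passing to a $\Q$-factorial terminal model and running a $K_X$-MMP can only increase $A_X$. So we may assume that there is a Mori fibre space $X\to P_0$. Apply Proposition~\ref{p-gap} to its generic fibre to obtain $k(P_0)\subset k'\subset K$ and $e$.

\step{1}
It suffices to find a klt projective model $P$ of $k'$ over $k$ such that
\begin{equation}\label{e-base}
(A_X)_{k'}\le A_P\quad\text{on }\Val(k'/k).
\end{equation}
Indeed, suppose that $k\subset k_1\subset k_1(x)\subset k'$. Then $H_X(k_1;x)\subset H_X(k')=k'$, and \eqref{e-base} gives $H_X(k_1;x)\subset H_P(k_1;x)$. The variety $P$ is geometrically rationally connected. By induction there is a tower from $k$ to $k'$ of weight at most $c(n-e)$ with respect to $P$. Append the tower of Proposition~\ref{p-gap}. The result has weight at most $c(n-e)(n+2)^{e(n+1)^3}\le c(n)$ with respect to $X$.

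\step{2}
For large divisible $q$, choose a general very ample $H_q\sim-qK_X/P_0$, and let $a^q$ be the log discrepancy function of $(X,\frac1qH_q)$. Since $(X,H_q)$ is lc,
\[ (1-\tfrac1q)A_X\le a^q\le A_X. \]
Thus $H_{a^q}(k')=k'$, which is the rank condition in (A1). So on any sufficiently high smooth model $P'\to P_0$ of $k'$ we have
\begin{equation}\label{e-cbf}
K_{P'}+B_{P'}+M_{P'}\sim_\Q0/P_0,
\end{equation}
where $M_{P'}$ is nef and $(P',B_{P'})$ is sub-klt with log discrepancy function $a^q_{k'}$.

Say that a prime divisor $E$ on a model of $k'$ \emph{comes from $X$} if $\ord_\Gamma|_{k'}$ is a positive multiple of $\ord_E$ for some prime divisor $\Gamma$ on $X$. In this case $a^q_{k'}(\ord_E)\le1$, so $E$ has non-negative coefficient in $B_{P'}$.

\step{3}
Fix one $q$. Choose $P'$ so high that $B_{P'}$ has simple normal crossing support and all the divisors coming from $X$ appear on $P'$. Let $\Xi$ be the sum of the finitely many prime divisors on $P'$ which do not come from $X$. Write $B_{P'}=B^+-B^-$ with $B^\pm\ge0$ having no common component. Take $\eta>0$ such that $(P',B^++\eta\Xi)$ is klt. The divisor $J=B^-+\eta\Xi$ has support $\Xi$.

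On a resolution of $X$ which maps to $P'$, the pullback of $J$ is effective and exceptional over $X$. So its support lies in its diminished base locus over $X$. It follows that $\Xi$ lies in the stable base locus of $J+A$ over $P_0$, for a sufficiently small ample $A$. By \eqref{e-cbf},
\[ J+A\sim_\Q K_{P'}+B^++\eta\Xi+(M_{P'}+A)/P_0, \]
and $M_{P'}+A$ is ample. By \cite{BCHM}, this divisor has a good minimal model $P$ over $P_0$. The variety $P$ is $\Q$-factorial and klt, and $\Xi$ is contracted. Thus every prime divisor on $P$ comes from $X$.

\step{4}
Now let $q$ be arbitrary, and take \eqref{e-cbf} on a model $\rho\colon P'\to P$. The divisor $K_{P'}+B_{P'}-\rho^*K_P$ is anti-nef over $P$, and its pushforward is effective by Step~2. It is effective by the negativity lemma. Hence $A_P\ge a^q_{k'}\ge(1-\frac1q)(A_X)_{k'}$. Letting $q\to\infty$ gives \eqref{e-base}.
\end{proof}

\section{\bf Bounding the degree of irrationality}

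We prove a form of Theorem~\ref{t-lcy} which is suited to induction.

\begin{thm}\label{t-gen}
Let $X\to Z$ be a contraction whose general fibres are rationally connected of dimension $n$. Let $(X,B+M)$ be a generalised lc pair over $Z$ with $K_X+B+M\sim_\Q0/Z$, and with log discrepancy function $a$. Let $v$ be an integral valuation with a centre on $X$, and let $w$ be its restriction to $\C(Z)$. If $\theta=a(v)-a_{\C(Z)}(w)<1$, then
\[ \irr(\C(v)/\C(w))\le\frac{c(n)}{1-\theta}. \]
\end{thm}

\begin{proof}
We use induction on $n$, and may assume $n>0$.

\step{1}
Take a $\Q$-factorial generalised dlt model \cite[Lemma~4.5]{BZ}, and then a terminal model of its underlying variety. The crepant boundary stays effective. Now $K_X$ is not pseudo-effective over $Z$, so a $K_X$-MMP ends with a Mori fibre space $X\to P$ over $Z$, of relative dimension $n_1>0$. None of these operations changes $a$. Put $k=\C(P)$ and $u=v|_k$. Write $\theta=\theta'+\theta''$, where
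\[ \theta'=a(v)-a_k(u)\ge0,\qquad\theta''=a_k(u)-a_{\C(Z)}(w)\ge0. \]
By (A2) and induction, $\irr(\C(u)/\C(w))\le c(n-n_1)/(1-\theta'')$. We have $(1-\theta')(1-\theta'')\ge1-\theta$ and $c(n_1)c(n-n_1)\le c(n)$. So by \eqref{e-mult} it suffices to prove
\begin{equation}\label{e-top}
\irr(\C(v)/\C(u))\le c(n_1)/(1-\theta').
\end{equation}

\step{2}
We reduce \eqref{e-top} to the case of a klt pair with $K_X+B\sim_\Q0/P$. Take a log resolution $\pi\colon Y\to X$ on which the nef part descends and on which $a(v)$ and $a_k(u)$ are computed. Write $K_Y+B_Y+M_Y$ for the pullback of $K_X+B+M$. Choose a small exceptional $J\ge0$ such that $-\pi^*K_X-J$ is ample over $P$. For rational $0<\eta<1$, take a general
\[ 0\le A_\eta\sim_\Q(1-\eta)M_Y+\eta(-\pi^*K_X-J)/P. \]
Then $(1-\eta)B_Y+\eta(\pi^*K_X-K_Y+J)+A_\eta$ is the crepant pullback of a klt boundary $B_\eta$ with $K_X+B_\eta\sim_\Q0/P$. The number $\theta'$ computed for $B_\eta$ tends to the original one as $\eta\to0$. This gives the reduction.

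\step{3}
Shrink $P$ near the generic point of the centre of $u$, so that $K_X+B\sim_\Q0$. Then $a$ is the restriction of the log discrepancy function of a projective sub-pair $(Y,B_Y)$ with $K_Y+B_Y\sim_\Q0$. Every valuation which is trivial on $k$, or restricts to $u$, has a centre on $X$. In particular $0<a\le A_X$ on $\Val(\C(X)/k)$.

By Theorem~\ref{t-tower}, applied to the generic fibre of $X\to P$, there is a tower $k=K_0\subset\dots\subset K_s=\C(X)$ with $\prod\delta_j\le c(n_1)$. Put $v_j=v|_{K_j}$ and
\[ \theta_j=a_{K_j}(v_j)-a_{K_{j-1}}(v_{j-1}). \]
These numbers are non-negative, and their sum is $\theta'$. For every $j$,
\[ \irr(\C(v_j)/\C(v_{j-1}))\le\delta_j/(1-\theta_j). \]
For a transcendental step this is Proposition~\ref{p-step}. For a finite step it holds because the residue degree is at most the degree. Now \eqref{e-top} follows from \eqref{e-mult} and $\prod(1-\theta_j)\ge1-\theta'$.
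\end{proof}

\begin{proof}[Proof of Theorems~\ref{t-lcy} and \ref{t-irr}]
For Theorem~\ref{t-lcy}, apply Theorem~\ref{t-gen} to $v=\ord_F$. Since $(X,B)$ is lc, $\theta\le a(F,X,B)\le1-t$.

In Theorem~\ref{t-irr}, let $0<t'\le t$ be rational. As $F\sim_\Q0/Z$, the divisor $-(K_X+t'F)$ is ample over $Z$. So there is an lc boundary $B\ge t'F$ with $K_X+B\sim_\Q0/Z$. The general fibres are klt Fano varieties, hence rationally connected \cite{HM}. Thus $\irr(F)\le c(d-1)/t'\le(d+1)^{d^4}/t'$, and we let $t'\to t$. The lower bound is proved in \S\ref{ex-linear}.
\end{proof}

\section{\bf Degenerations with large threshold}

Throughout this section $m\ge1$ is an integer and $t$ is a rational number with $\ell_m<t<1$.

\subsection{Standard triples}
A \emph{standard triple} $(U,\Delta,D)$ consists of a pair $(U,\Delta)$ and a $\Q$-Cartier $D\ge0$ satisfying two conditions. First, $(U,\Delta+cD)$ is lc for some $c>0$. Second, for each prime divisor not in $\rddown\Delta$ there is a positive integer $r$ such that its coefficient in $\Delta$ is $1-\frac1r$ and its coefficient in $D$ lies in $\frac1r\Z$. These conditions are preserved by general hyperplane sections and by pulling back to a dlt model of $(U,\Delta)$.

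\begin{lem}\label{l-standard}
Let $(U,\Delta,D)$ be a standard triple.
\begin{itemize}
\item[\emph{(1)}] If $S$ is the normalisation of a component of $\rddown\Delta$, then adjunction gives a standard triple $(S,\Delta_S,D|_S)$.
\item[\emph{(2)}] If $\dim U\le m$ and $(U,\Delta+tD)$ is lc, then $(U,\Delta+D)$ is lc.
\item[\emph{(3)}] If $\dim U=m+1$ and $(U,\Delta)$ is klt, then the local lc thresholds of $D$ which lie in $[t,1)$ belong to a finite set depending only on $m,t$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\Gamma$ be a prime divisor on $S$ not in $\rddown{\Delta_S}$. At its generic point $U$ has a cyclic quotient surface singularity, say of order $q$. The other components $\Gamma_i$ of $\Delta+D$ through this point restrict to $S$ with coefficients $k_i/q$, where the $k_i$ are positive integers. The coefficient of $\Gamma$ in $\Delta_S$ is
\[ 1-\frac1q+\frac1q\sum k_i\Big(1-\frac1{r_i}\Big)<1. \]
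So at most one $r_i$ exceeds $1$, and for it $k_i=1$. Let $r$ be this $r_i$, or $r=1$ if there is none. The coefficient is then $1-\frac1{qr}$, and that of $D|_S$ lies in $\frac1{qr}\Z$.

(2) Pass to a dlt model. Near $\rddown\Delta$, use (1), induction on the dimension, and inversion of adjunction. Elsewhere $(U,\Delta)$ is klt. The local index one cover $\rho$ of $K_U+\Delta$ has ramification index $r$ along a divisor with coefficient $1-\frac1r$. So it is klt with zero boundary, and $\rho^*D$ is integral. The threshold of $\rho^*D$ exceeds $\ell_m$, hence is at least $1$.

(3) By the same cover, these are thresholds of integral divisors on klt varieties of dimension $m+1$. In particular they lie in $[t,\ell_{m+1}]$. By \cite[Theorem~1.11]{HMX}, an accumulation point is the threshold of an integral divisor on an $m$-dimensional lc pair with standard coefficients. This is impossible by (2).
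\end{proof}

\begin{lem}\label{l-connect}
Let $Y\to Z$ be a contraction onto a smooth curve, and let $F$ be the reduction of the fibre over $z$. Assume that this fibre is a multiple of $F$. Let $\Delta$ be a reduced divisor such that $(Y,\Delta+tF)$ is lc and $-(K_Y+\Delta)$ is semiample over $Z$. If a dlt model of $(Y,\Delta)$ has a horizontal stratum $W$ of dimension at most $m$, then $(Y,\Delta+F)$ is lc.
\end{lem}

\begin{proof}
No lc centre of $(Y,\Delta)$ lies in $F$, so we may replace $Y$ by the dlt model. By Lemma~\ref{l-standard} and repeated inversion of adjunction, $(Y,\Delta+F)$ is lc near $W$.

Suppose that the lc threshold $c$ of $F$ is less than $1$. Take a general $0\le H\sim_\Q-(K_Y+\Delta)/Z$. The pair $(Y,\Delta+cF+H)$ is log Calabi-Yau over $Z$ and has an lc centre in $F$. On a dlt model, the strata which are minimal among those meeting the fibre over $z$ all have the same image in $Z$ \cite[Theorem~4.40]{Kol13}. So they all lie over $z$. It follows that $W\cap F$ contains an lc centre of $(Y,\Delta+cF)$. This contradicts the first paragraph.
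\end{proof}

The next lemma is a variant of a theorem of Zhang \cite{Zha}. We write $\kappa_\sigma(C)$ for the numerical dimension of $K_C$.

\begin{lem}\label{l-zhang}
Let $V$ be a normal projective variety and $\Theta\ge0$ a divisor with $K_V+\Theta$ $\Q$-Cartier. Let $V\bir C$ be a dominant map onto a smooth projective variety which is not uniruled.
\begin{itemize}
\item[\emph{(1)}] Assume that $K_V+\Theta\sim_\Q0$, and that no divisor over $V$ with negative log discrepancy dominates $C$. Then $\kappa_\sigma(C)=0$, and every component of $\Theta$ dominates $C$.
\item[\emph{(2)}] Let $V\to Q$ be a surjective morphism. Assume that, over the generic point of $Q$, the pair $(V,\Theta)$ is lc and $-(K_V+\Theta)$ is semiample. Then every component of $\Theta$ which dominates $Q$ also dominates $C$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may replace $C$ by a generically finite cover through which the map factors. By Stein factorisation and flattening, we get a log resolution $p\colon V'\to V$ and a contraction $g\colon V'\to C$ such that every $g$-exceptional divisor is $p$-exceptional. Let $\Gamma$ be the horizontal part of the positive part of the crepant pullback of $\Theta$. Then $(V',\Gamma)$ is lc, and $K_{V'}+\Gamma$ is $\Q$-linearly effective on the generic fibre of $g$.

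For divisible $l$, the nonzero sheaf $g_*\mc O(l(K_{V'/C}+\Gamma))$ is weakly positive \cite[Theorem~1.1]{Fuj}. So for every ample $\Q$-divisor $A$ on $C$, the divisor $K_{V'/C}+\Gamma+g^*A$ is $\Q$-linearly effective up to $g$-exceptional divisors. Intersect with $\alpha=(p^*H)^{\dim V-1}$, where $H$ is ample, and let $A\to0$. We obtain
\[ \Theta^v\cdot H^{\dim V-1}+g^*K_C\cdot\alpha\le0, \]
where $\Theta^v$ is the part of $\Theta$ not dominating $C$. As $K_C$ is pseudo-effective \cite{BDPP}, both terms vanish. Thus $\Theta^v=0$. Moreover, for a fixed divisor $A$, the systems $|lK_C+A|$ give linear systems on $V$ whose degree does not depend on $l$. Their dimensions are therefore bounded, that is, $\kappa_\sigma(C)=0$.

(2) We may assume that $V\to Q$ has connected fibres. The image in $C$ of a very general fibre contains a very general point of $C$, so it is not uniruled. Apply (1) to this fibre, after adding a general divisor $\Q$-linearly equivalent to $-(K_V+\Theta)$.
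\end{proof}

\begin{prop}\label{p-local}
Let $(U,\Delta,D)$ be a standard triple of dimension $m+1$ with $(U,\Delta)$ klt and $(U,\Delta+tD)$ lc. Then the non-lc locus $N$ of $(U,\Delta+D)$ is finite.

Assume further that $-(K_U+\Delta+D)$ is semiample with respect to a projective morphism $U\to Q$. Let $G$ be a divisor over $U$ with $a(G,U,\Delta+D)=0$, whose centre has positive dimension and maps to a point of $Q$. If $G$ dominates a smooth projective variety $C$ with $\kappa_\sigma(C)>0$, then $C$ is dominated by a member of a bounded family depending only on $m,t$.
\end{prop}

\begin{proof}
Finiteness of $N$ follows from Lemma~\ref{l-standard}(2) applied to a general hyperplane section.

\step{1}
Let $x\in N$, and let $c_x\in[t,1)$ be the threshold of $D$ at $x$. Near $x$, the only lc centre of $(U,\Delta+c_xD)$ is $x$. There is a plt blow-up of $(U,\Delta)$ at $x$ whose exceptional divisor $S_x$ is an lc place of this pair; see \cite[Proposition~2.10]{LX}. Let $U'\to U$ be the composite of these blow-ups. Put $S=\sum S_x$, and let $\Delta',D'$ be the birational transforms.

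Adjunction gives a standard triple $(S_x,\Delta_x,D_x)$ of dimension $m$. Here $(S_x,\Delta_x)$ is klt, $D_x=D'|_{S_x}$ is ample, and $(S_x,\Delta_x+c_xD_x)$ is lc with $K_{S_x}+\Delta_x+c_xD_x\sim_\Q0$. By Lemma~\ref{l-standard}(2), $(S_x,\Delta_x+D_x)$ is lc. Hence $(U',\Delta'+S+D')$ is lc, and $(S_x,\Delta_x+c_xD_x)$ is klt.

By Lemma~\ref{l-standard}(3), the coefficients of the last pair lie in a fixed DCC set. Klt log Calabi-Yau pairs of fixed dimension, with big boundary and coefficients in a fixed DCC set of rational numbers, are bounded \cite[Theorem~1.3]{HX}. So $(S_x,\Supp(\Delta_x+D_x))$ is bounded.

\step{2}
Take a $\Q$-factorial dlt model $(\hat U,\hat\Delta)$ of $(U',\Delta'+S+D')$ on which $G$ appears. The pullback of $K_U+\Delta+D$ is $K_{\hat U}+\hat\Delta+R$, where $R\ge0$ has support equal to the inverse image of $N$. This support lies in $\rddown{\hat\Delta}$. Let $W\subset G$ be minimal among the strata which admit a dominant rational map to $C$, and let $(W,\hat\Delta_W)$ be the dlt pair given by adjunction. We claim that $W\subset\Supp R$.

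Suppose not. For a general $H\ge0$ we have $K_W+\hat\Delta_W+R|_W+H\sim_\Q0$, with $(W,\hat\Delta_W+H)$ lc. By Lemma~\ref{l-zhang}(1), some divisor $E$ over $W$ with centre in $\Supp R|_W$ dominates $C$. Its centre lies in a stratum $W'\subsetneq W$.

Take a resolution $\widetilde W\to W$ which contains $E$ and maps to $C$. Its fibres over $W$ are rationally chain connected \cite[Corollary~1.5]{HM}, and no rational curve passes through a very general $c\in C$. So a fibre of $\widetilde W\to W$ which meets the inverse image of $c$ is contained in it. Since $E$ meets this inverse image, $W'$ has a point at which $W\bir C$ is defined and takes the value $c$. Thus $W'$ dominates $C$, contrary to the choice of $W$.

\step{3}
The image $V$ of $W$ in $U'$ therefore lies in some $S_x$. We have $K_W+\hat\Delta_W\sim_\Q0/V$. By Lemma~\ref{l-zhang}(2) and minimality, no smaller stratum in $W$ dominates $V$. So $W$ is a source of $V$ in the sense of \cite[\S4.5]{Kol13}.

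By \cite[Theorems~4.40 and 4.45]{Kol13}, all sources of $V$ are birational, one of them lies in the birational transform of $S_x$, and their birational class does not depend on the crepant dlt model. Hence $W$ is birational either to $S_x$ or to a stratum of any given dlt model of $(S_x,\Delta_x+D_x)$. We can obtain such a model by running an MMP on a bounded log resolution. Its strata are then birational to strata of the resolution. So $W$ is birationally bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{t-hodge}}
The ``only if'' part of (ii) is proved in \S\ref{ex-hodge}. Here we prove the other assertions.

\begin{proof}
Put $m=d-2$. The variety $C$ is not uniruled \cite{GHS}, and $h^0(\widetilde F,\Omega^q)=h^0(C,\Omega^q)$. If $\kappa_\sigma(C)=0$, then $C$ has a terminal model with $K\sim_\Q0$ \cite{Gon}. By generic semipositivity, its cotangent sheaf is semistable of degree zero on a general complete intersection curve. So $h^0(C,\Omega^q)\le\binom{\dim C}{q}$. If $C$ is dominated by a bounded variety, we bound $h^0(C,\Omega^q)$ by pulling back forms. Thus (i) implies the ``if'' part of (ii).

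If $t=1$, then $F^\nu$ carries an lc log Calabi-Yau boundary, and $\kappa_\sigma(C)=0$ by Lemma~\ref{l-zhang}(1). It remains to show that $C$ is dominated by a bounded variety when $\kappa_\sigma(C)>0$. We may assume that $t$ is rational and $\ell_m<t<1$. We shrink $Z$ freely around the image $z$ of $F$.

\step{1}
By boundedness of complements \cite[Theorem~1.8]{Bir}, there is an lc boundary $B\ge tF$ with $n(K_X+B)\sim0$, where $n$ depends only on $d,t$. Take a $\Q$-factorial dlt model and run a $(-F)$-MMP over $Z$. This gives a crepant model $(Y,B_Y)$, of Fano type over $Z$ and dlt over $Z\setminus\{z\}$, whose fibre over $z$ has support $F$. All the models below have this last property, and we keep the letter $F$.

Let $\Delta$ be the horizontal part of $\rddown{B_Y}$. If $\Delta=0$, then $X$ is $\frac1n$-lc over the generic point of $Z$, and we conclude by Theorem~\ref{t-BQ}. So assume that $\Delta\ne0$.

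We will use the following construction twice. Run a $-(K_Y+\Delta)$-MMP over $Z$. It ends with a minimal model, because $-(K_Y+\Delta)\sim_\Q B_Y-\Delta\ge0$. Let $(Y^\dagger,\Delta^\dagger)$ be a $\Q$-factorial dlt model of the resulting pair. Then $\Delta^\dagger$ is reduced, $-(K_{Y^\dagger}+\Delta^\dagger)$ is semiample over $Z$, and $(Y^\dagger,\Delta^\dagger+tF)$ is lc. After shrinking $Z$, all strata are horizontal. For every divisor $E$,
\begin{equation}\label{e-compare}
a(E,Y,B_Y)\le a(E,Y^\dagger,\Delta^\dagger)\le a(E,Y,\Delta).
\end{equation}

\step{2}
Suppose that two components of $\Delta$ meet over the generic point of $Z$. By \eqref{e-compare}, $(Y^\dagger,\Delta^\dagger)$ has infinitely many lc places, hence a stratum of dimension $m$. By Lemma~\ref{l-connect}, $(Y^\dagger,\Delta^\dagger+F)$ is lc. So a model of $F$ carries an lc log Calabi-Yau boundary, and $\kappa_\sigma(C)=0$, a contradiction. Thus the components of $\Delta$ are the only horizontal lc places of $(Y,B_Y)$.

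\step{3}
Run a $(-\Delta)$-MMP over $Z$. It ends with a Mori fibre space $Y_1\to P$. No component of $\Delta$ is contracted. Indeed, another component would be positive on the contracted ray, so the two would meet over the generic point of $Z$. This would give infinitely many horizontal lc places.

It follows that $Y_1$ is $\frac1n$-lc over the generic point of $Z$. If $P=Z$, then Theorem~\ref{t-BQ} applies to $(Y_1/Z,F)$. So assume that $\dim P\ge2$. Let $T$ be a component of $\Delta$ on $Y_1$ which is ample over $P$, and let $F_P$ be the image of $F$. As $\rho(Y_1/P)=1$ and $-(K_{Y_1}+T)$ is $\Q$-linearly effective, this divisor is semiample over $P$.

Cut $P$ down to a curve by general hyperplane sections. The inverse image of this curve in $T$ has dimension $d-\dim P\le m$. Lemma~\ref{l-connect} therefore shows that $(Y_1,T+F)$ is lc over the generic point of $F_P$.

Let $G$ be a component of $T\cap F$ which dominates $F_P$. At its generic point, $(Y_1,T+F)$ is an lc surface germ with two boundary branches. So $T$ and $F$ are regular there, and $G$ has coefficient one in both differents. By Lemma~\ref{l-zhang}(2) applied to $F^\nu\to F_P$, the variety $G$ dominates $C$. On $T^\nu$ we have
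\[ a(G,T^\nu,\Diff(F))=0,\qquad a(G,T^\nu,\Diff(tF))\le1-t. \]

\step{4}
Apply the construction of Step~1 to $(Y_1,T)$ in place of $(Y,\Delta)$. By \eqref{e-compare} and Step~2, the pair $(Y^\dagger,\Delta^\dagger)$ is plt, and $\Delta^\dagger$ has a component $U$ birational to $T$. Adjunction gives a standard triple $(U,\Delta_U,D)$ of dimension $m+1$, with $D=F|_U$. The pair $(U,\Delta_U)$ is klt, $(U,\Delta_U+tD)$ is lc, and $-(K_U+\Delta_U+D)$ is semiample over $Z$.

On a common resolution, the pullback of $K_{Y^\dagger}+\Delta^\dagger$ exceeds that of $K_{Y_1}+T$ by an effective divisor not containing $T$. The two pullbacks of $F$ agree. Hence
\[ a(G,U,\Delta_U+D)\le0,\qquad a(G,U,\Delta_U+tD)\le1-t. \]
If the centre of $G$ on $U$ has positive dimension, then it is not contained in the finite non-lc locus. So the first number is zero, and Proposition~\ref{p-local} applies with $Q=Z$.

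Suppose that the centre is a point. For $t'$ slightly less than $t$, the pair $(U,\Delta_U+t'D)$ is klt and $G$ has log discrepancy less than $1$. By \cite{BCHM}, there is a projective birational morphism $U_G\to U$ with exceptional divisor $G$ such that $-G$ is ample over $U$. Let $\Delta_G$ be the birational transform of $\Delta_U$. Comparison with the crepant pullbacks for $t'$ and $t$ shows that $(U_G,\Delta_G)$ is klt and $(U_G,\Delta_G+tG)$ is lc. Moreover,
\[ -(K_{U_G}+\Delta_G+G)\sim_\Q-a(G,U,\Delta_U)\,G/U \]
is ample over $U$. So Proposition~\ref{p-local} applies to $(U_G,\Delta_G,G)$ with $Q=U$.
\end{proof}

\section{\bf Examples}

Both examples extend those of \cite[\S2]{BL}.

\subsection{Degenerations to cones}\label{ex-cone}
Let $U'=\operatorname{Spec}R$ be a klt variety of dimension $d\ge3$, where $R$ is non-negatively graded with $R_0=\C$. Assume that $K_{U'}$ has a homogeneous generator $\omega'$, necessarily of positive weight. Assume also that $U'$ has a factor $\A^2$ with coordinates $x,y$ of weight one. Let $h\in R$ be a homogeneous prime element such that $(U',t\dv h)$ is lc. Put
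\[ \hat X=\{sz=h\}\subset U'\times\A^2_{s,z}. \]
This variety is normal, and $K_{\hat X}$ is generated by $\omega'\wedge ds/s$. If $v$ is a non-trivial valuation with a centre on $\hat X$, and $v'$ is its restriction to $\C(U')$, then
\[ A_{\hat X}(v)=a(v,U'\times\A^1_s,\{s=0\})\ge A_{U'}(v')\ge t\,v(h)\ge t\,v(s). \]
The left side is positive, because the divisor $\{s=0\}$ of $U'\times\A^1_s$ has no centre on $\hat X$. So $\hat X$ is klt and $(\hat X,t\dv s)$ is lc.

Give $s$ weight zero and $z$ the weight of $h$, and let $X\to\A^1_s$ be the corresponding Proj. The $\mathbb G_m$-action on $\hat X$ is free outside $\{x=y=0\}$, which has codimension two. Hence $X$ is klt of dimension $d$, the divisor $-K_X$ is relatively ample, and $(X,tF)$ is lc, where $F=\{s=0\}$. The fibre $F$ is reduced and irreducible. It is birational to $\PP^1\times G$, where $G=\{h=0\}\subset\operatorname{Proj}R$.

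\subsection{Linear growth}\label{ex-linear}
Take $U'=\A^d$, and let $h$ define a smooth hypersurface $G\subset\PP^{d-1}$ of degree $N=\rddown{d/t}\ge d$. The lc threshold of $h$ is $d/N\ge t$. Since $G$ is not uniruled, it is dominated by the base $C$ of any fibration $F\bir C$ with rationally connected general fibres. Pulling back general lines along a map of degree $\irr(C)$, we cover $G$ by curves of gonality at most $\irr(C)$. Such a covering family has gonality at least $N-\dim G$ by \cite[Theorem~A]{BDELU}. So
\[ \irr(C)\ge N-d+2>d/t-d+1. \]
This completes the proof of Theorem~\ref{t-irr}.

\subsection{Unbounded Hodge numbers}\label{ex-hodge}
Put $m=d-2$ and $\ell=\ell_m$. It suffices to treat $t=\ell$. We can multiply an example by a projective space, so we may assume that $m=1$ or $\ell_m>\ell_{m-1}$.

We first find a graded klt cone $U$ of dimension $m$ and a function $g$ of weight $w>0$ with three properties:
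\begin{itemize}
\item $(U,\ell\dv g)$ is lc;
\item $(U,\dv g)$ is lc away from the vertex;
\item $K_U$ has a generator $\omega$ of weight $\ell w$.
\end{itemize}
For $m=1$, take $U=\A^1$ and let $g$ be the square of the coordinate. For $m\ge2$, start with a klt germ and a divisor with threshold $\ell$. After index one covers, the canonical divisor is trivial and the divisor is given by a function $g_1$. The lc centres are points, since $\ell>\ell_{m-1}$. Take a plt blow-up whose exceptional divisor $S$ is an lc place. By Lemma~\ref{l-standard}(2) in dimension $m-1$, the induced pair $(S,\Delta_S+D_S)$ is lc. Let $U$ be the spectrum of the associated graded ring of $\ord_S$. This is the orbifold cone over $(S,\Delta_S)$ polarised by $-S|_S$; see \cite[\S2.4]{LX}. Let $g$ be the initial form of $g_1$, so that $w=\ord_Sg_1$. The log discrepancy of $S$ is $\ell w$, and the three properties follow.

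For a positive integer $j$, multiply the grading of $U$ by $j$ and put $U'=U\times\A^2_{x,y}$. Let $p(x,y)$ be a general form of degree $N=jw$, and put $h=g-p$. Restricting to $x=y=0$ and using inversion of adjunction, we see that $(U',\ell\dv h)$ is lc near the vertex. By homogeneity it is lc everywhere. So \S\ref{ex-cone} gives a degeneration with $(X,\ell F)$ lc, in which $G$ is birational to $\{g=p(x,1)\}\subset U\times\A^1$.

Put $I(c)=\int_{\{g=c\}}|\omega/dg|^2$ for $c\ne0$. By homogeneity, $I(c)=|c|^{2(\ell-1)}I(1)$. For $\ell<b<1$, the measure $|g|^{-2b}|\omega|^2$ is locally integrable away from the vertex and has negative weight. So it is integrable on $\{|g|\ge1\}$, and $I(1)<\infty$ by Fubini's theorem. The squared $L^2$ norm of the $m$-form $x^i\,dx\wedge(\omega/dg)$ on $G$ is
\[ I(1)\int_\C|x|^{2i}\,|p(x,1)|^{2(\ell-1)}\,|dx|^2, \]
which is finite for $0\le i<(1-\ell)N-1$. These forms are linearly independent and extend holomorphically to a resolution of $G$. Hence
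\[ h^0(\widetilde F,\Omega^m)\ge(1-\ell)jw-1, \]
which is unbounded as $j\to\infty$. This completes the proof of Theorem~\ref{t-hodge}.

\end{document}
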